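\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\trv}{|\!|\!|}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Counting eigenvalues by Kirillov's induction]
{Counting eigenvalues of sublaplacians\\ by Kirillov's induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of L\'evy-Bruhl, Mohamed and Nourrigat compares the eigenvalue
counting function of a sublaplacian, in an irreducible representation of a
stratified group, with volumes on the coadjoint orbit, uniformly in the
representation. We prove it by induction on the dimension of the orbit, using
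the minimax principle and the Poincar\'e inequality on an interval. The
estimate for the heat trace follows.
\end{abstract}

\maketitle

\section{Introduction}

The model for the problem is the Schr\"odinger operator
\[
P=\sum_{j=1}^n (D_j-A_j(x))^2+W(x)^2
\]
on $\R^n$, with real polynomials $A_j$ and $W$. Its spectrum can be discrete
even when the classical phase space volume is infinite. The correct volume
takes into account the commutators of the operators being squared. For
$P=D_x^2+D_y^2+x^2y^2$, for example, it is the volume of the set
\[
|\xi|+|\eta|+|xy|+|x|^{1/2}+|y|^{1/2}+1\le\lambda^{1/2}.
\]
This is of order $\lambda^{3/2}\log\lambda$, as is the number of eigenvalues
below $\lambda$ \cite{S}. Two-sided bounds of this kind are due to Fefferman
\cite{F} without magnetic field, and to Mohamed and Nourrigat \cite{MN} with
one.

The operator $P$ is the image of a sublaplacian under a representation of a
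nilpotent group. L\'evy-Bruhl, Mohamed and Nourrigat \cite{LMN} extended the
bounds to all irreducible representations of all stratified groups; see also
\cite{LMN2,LN}. Their method is to build a system of coherent states, adapted
to a weight on phase space, which describes the Sobolev spaces of the
representation.

We give a short proof of their theorem. It needs no coherent states, no
pseudodifferential calculus and no subelliptic estimate. From representation
theory it uses only the description of a representation induced from an ideal
of codimension one, and of its orbit.

\section{Statement of the results}

Let $\g=\g_1\oplus\dots\oplus\g_r$ be a stratified Lie algebra:
$[\g_j,\g_k]\subset\g_{j+k}$, where $\g_j=0$ for $j>r$, and $\g_1$ generates
$\g$. Let $G=\exp\g$ be the simply connected group, and fix a basis
$X_1,\dots,X_p$ of $\g_1$. The dilation $\delta_t$ is the automorphism of $\g$,
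or of $G$, which multiplies $\g_j$ by $t^j$. Fix also a homogeneous norm on
$\g^*$. We use only that it is continuous, positive away from $0$, and
satisfies $\trv l\circ\delta_t\trv=t\trv l\trv$. Its balls are then compact.

Let $\rho$ be an irreducible unitary representation of $G$. For $Y\in\g$, we
write $\rho(Y)$ for the skew-adjoint generator of $t\mapsto\rho(\exp tY)$. As
in \cite{LMN}, we consider the unique selfadjoint extension $H_\rho$ of
$-\sum_j\rho(X_j)^2$ from the space of smooth vectors. Let $N(\lambda)$ be the
number of its eigenvalues $\le\lambda$, with multiplicity.

Let $O_\rho\subset\g^*$ be the coadjoint orbit of $\rho$, and $2n$ its
dimension. Its tangent vectors at $l$ are $Y\cdot l=l\circ\ad Y$, and its
symplectic form is $\omega_\rho(Y\cdot l,Z\cdot l)=l([Y,Z])$. The canonical
measure, the one in Kirillov's character formula \cite{CG,P}, is
\[
\mu_\rho=(2\pi)^{-n}\,|\omega_\rho^n|/n!.
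\]
We regard it as a measure on $\g^*$, and put
$N_0(\lambda)=\mu_\rho\{l:\trv l\trv^2\le\lambda\}$.

\begin{theorem}\label{t1}
There is a constant $C>1$ such that, for all irreducible unitary
representations $\rho$ of $G$ and all $\lambda>0$,
\[
N_0(C^{-1}\lambda)\le N(\lambda)\le N_0(C\lambda).
\]
\end{theorem}

This contains Theorem 1 of \cite{LMN}, where the two outer terms carry
additional factors $C^{-1}$ and $C$.

Hulanicki, Jenkins and Ludwig \cite{HJL} had estimated the lowest eigenvalue
by the distance from the orbit to the origin. Manchon \cite{M} obtained a Weyl
formula for elliptic elements of the enveloping algebra, by means of
approximate spectral projectors. Ter Elst and Robinson \cite{ER} extended the
bounds of \cite{LMN} to positive Rockland operators. As far as we recall, they
too combine dilations with a comparison to an elliptic operator, and we claim
no novelty for that reduction. Our contribution is the direct proof of the
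uniform elliptic bound, Theorem \ref{t3} below.

For the heat semigroup, put
\[
Z(t)=\Tr e^{-tH_\rho},\qquad Z_0(t)=\int e^{-t\trv l\trv^2}\,d\mu_\rho(l).
\]
The next statement contains Theorem 2 of \cite{LMN}.

\begin{theorem}\label{t2}
With the same constant, $Z_0(Ct)\le Z(t)\le Z_0(C^{-1}t)$ for all $\rho$ and
all $t>0$.
\end{theorem}

\section{Proof of the theorems}

We first replace the sublaplacian by the sum of squares of a full basis of
$\g$. This operator is suited to induction. In a realization of $\rho$ by
vector-valued functions on $\R$, it is $-d^2/dt^2$ plus an operator of the same
kind for a smaller group, and the latter varies slowly with $t$. We then return
to the sublaplacian by smoothing and dilation.

The tools are classical. Induction through ideals of codimension one is
Kirillov's \cite{K}, and Helffer and Nourrigat \cite{HN} used it to prove a
priori estimates. The cutting of $\R$ into intervals is a form of
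Dirichlet--Neumann bracketing \cite[\S XIII.15]{RS}. For variational methods
with operator-valued symbols in the study of $P$, see \cite{S,BL}. The
smoothing is G\aa rding's, and is combined with Chow's connectivity argument.

\subsection*{Realization of the representation}
Until Proposition \ref{p4}, $\g$ is any nilpotent Lie algebra. We recall three
facts from Kirillov theory \cite{K}, \cite[Chapter 2, in particular \S2.5]{CG}.
Here $\rho$ is irreducible and $\dim O_\rho=2n$.

\smallskip
(a) If $\alpha$ is an automorphism, then
$O_{\rho\circ\alpha}=\{l\circ\alpha:l\in O_\rho\}$. The map
$l\mapsto l\circ\alpha$ is symplectic, so it carries $\mu_\rho$ to
$\mu_{\rho\circ\alpha}$.

(b) If $n=0$, then $\rho$ is a character $\exp Y\mapsto e^{il(Y)}$, and
$\mu_\rho$ is the unit mass at $l$.

(c) If $n>0$, then $\rho$ is induced from an irreducible representation
$\sigma$ of $\exp\h$, where $\h$ is an ideal of codimension one, and
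$\dim O_\sigma=2n-2$. Let $\K$ be the space of $\sigma$. Take any $X\notin\h$,
and put $\sigma_t(h)=\sigma(\exp(tX)\,h\exp(-tX))$. Then $\rho$ acts on
$L^2(\R,\K)$ by
\begin{equation}\label{real}
\bigl(\rho(h\exp sX)u\bigr)(t)=\sigma_t(h)\,u(t+s)\qquad(h\in\exp\h).
\end{equation}
In the coordinates $l=(\tau,m)=(l(X),l|_\h)$, the orbit $O_\rho$ is the
disjoint union of the sets $\R\times O_{\sigma_t}$, $t\in\R$.
\smallskip

In case (c) the measures are related by
\begin{equation}\label{meas}
\int f\,d\mu_\rho=\frac1{2\pi}\int_\R\int_\R\int f(\tau,m)\,
d\mu_{\sigma_t}(m)\,d\tau\,dt\qquad(f\ge0).
\end{equation}
This is also standard, but we check it. Parametrize $O_\rho$ by the bijection
\[
(t,\tau,m)\mapsto(\tau,m)\circ e^{t\ad X}=(\tau,m\circ e^{t\ad X}),
\qquad m\in O_\sigma .
\]
The slice $t=0$ has codimension one and is invariant under $\exp\h$. Since
$\g\cdot l=\R X\cdot l+\h\cdot l$, its tangent space at $l$ is $\h\cdot l$, and
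$\partial_t=X\cdot l$ is transverse to it. For $Y,Z\in\h$ we have
\[
\omega_\rho(Y\cdot l,Z\cdot l)=m([Y,Z]),\qquad
\omega_\rho(X\cdot l,Y\cdot l)=l([X,Y])=-d\tau(Y\cdot l).
\]
Thus $\omega_\rho=d\tau\wedge dt+\omega_\sigma$ at $t=0$, and for all $t$ by
invariance. Taking the $n$th power and using (a) gives \eqref{meas}.

\subsection*{The full Laplacian}
Let $q\ge0$ be a closed, densely defined quadratic form, set equal to $+\infty$
outside its domain. Let $\cN(q,R)$ be the supremum of the dimensions of the
subspaces on which $q(u)\le R^2\|u\|^2$. By the minimax principle, it is the
rank of the spectral projector on $[0,R^2]$ of the associated operator. In
particular, it is additive over orthogonal direct sums of forms.

Give $\g$ a Euclidean norm, and $\g^*$ the dual norm. Choose $\kappa>0$ with
\begin{equation}\label{kappa}
|[Y,Z]|\le\kappa\,|Y|\,|Z|\qquad(Y,Z\in\g).
\end{equation}
For an orthonormal basis $(Y_i)$ of $\g$, define the closed form
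\[
Q_\rho(u)=\sum_i\|\rho(Y_i)u\|^2
\]
on the intersection of the domains of the $\rho(Y_i)$. For $u$ in this domain,
a telescoping sum gives
$\rho(\prod_i\exp t_iY_i)u=u+\sum_it_i\rho(Y_i)u+o(|t|)$. So
$g\mapsto\rho(g)u$ is differentiable at the identity, and $Q_\rho(u)$ is the
squared Hilbert--Schmidt norm of the linear map $Y\mapsto\rho(Y)u$. Hence
$Q_\rho$ and its domain do not depend on the orthonormal basis. We put
\[
E_\rho(R)=\cN(Q_\rho,R),\qquad V_\rho(R)=\mu_\rho\{l:|l|\le R\}.
\]

\begin{theorem}\label{t3}
Let $\g$ be a Euclidean nilpotent Lie algebra satisfying \eqref{kappa}, and
$\rho$ an irreducible unitary representation of $\exp\g$ with
$\dim O_\rho=2n$. Then, for all $R\ge\kappa$,
\[
E_\rho(R)\le V_\rho(6^nR)\qquad\text{and}\qquad V_\rho(R)\le E_\rho(6^nR).
\]
\end{theorem}

\begin{proof}
We use induction on $n$, for all $\g$ at once. If $n=0$, then by (b) both
$E_\rho(R)$ and $V_\rho(R)$ equal $1$ when $|l|\le R$, and $0$ otherwise.

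Let $n>0$. In (c), take for $X$ a unit vector orthogonal to $\h$. The induced
norm on $\h$ still satisfies \eqref{kappa}. By \eqref{real}, $\rho(X)=d/dt$,
and for $Y\in\h$ the operator $\rho(Y)$ is the direct integral of the
$\sigma_t(Y)$. Therefore
\begin{equation}\label{form}
Q_\rho(u)=\|u'\|^2+\int_\R Q_{\sigma_t}(u(t))\,dt .
\end{equation}
We have $\sigma_t(Y)=\sigma_{t'}(e^{(t-t')\ad X}Y)$, and $e^{(t-t')\ad X}$ has
norm at most $e^{\kappa|t-t'|}$. It follows that
\begin{equation}\label{slow}
Q_{\sigma_t}\le e\,Q_{\sigma_{t'}}\qquad\text{if }|t-t'|\le1/(2\kappa).
\end{equation}
On the side of the orbit, $|l|^2=\tau^2+|m|^2$. Comparing the set
$\{|\tau|\le R,\ |m|\le R\}$ with the balls of radii $R$ and $\sqrt2R$, we get
from \eqref{meas}
\begin{equation}\label{vol}
V_\rho(R)\le\frac R\pi\int_\R V_{\sigma_t}(R)\,dt\le V_\rho(\sqrt2\,R).
\end{equation}

The spectral counterpart of \eqref{vol} is the following. For $R\ge\kappa$,
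$s\in\R$ and $t_k=s+k/R$,
\begin{equation}\label{cut}
E_\rho(R)\le\sum_{k\in\mathbb Z}E_{\sigma_{t_k}}(3R),\qquad
\sum_{k\in\mathbb Z}E_{\sigma_{t_k}}(R)\le E_\rho(4R).
\end{equation}
To prove it, let $I_k$ be the interval of length $1/R$ centered at $t_k$. Note
that \eqref{slow} applies to $t_k$ and any $t\in I_k$, in either order. Let
$\widetilde Q=\bigoplus_kQ_{\sigma_{t_k}}$ on $\ell^2(\mathbb Z,\K)$. The two
sums in \eqref{cut} are $\cN(\widetilde Q,3R)$ and $\cN(\widetilde Q,R)$.

Suppose first that $Q_\rho(u)\le R^2\|u\|^2$, and put
$(Au)_k=R^{1/2}\int_{I_k}u(t)\,dt$. The Poincar\'e inequality reads
\[
\|u\|^2-\|Au\|^2=\sum_k\frac R2\iint_{I_k\times I_k}\|u(t)-u(t')\|^2\,dt\,dt'
\le\frac{\|u'\|^2}{2R^2}\le\frac{\|u\|^2}2 .
\]
Thus $\|u\|^2\le2\|Au\|^2$. The closed operators $\sigma_{t_k}(Y)$ can be taken
under the integral defining $(Au)_k$. By the Cauchy--Schwarz inequality,
\eqref{slow} and \eqref{form},
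\[
\widetilde Q(Au)\le\sum_k\int_{I_k}Q_{\sigma_{t_k}}(u(t))\,dt
\le e\,Q_\rho(u)\le2eR^2\|Au\|^2\le(3R)^2\|Au\|^2 .
\]
So $A$ maps any subspace counted by $E_\rho(R)$ injectively onto one counted by
$\cN(\widetilde Q,3R)$. This is the first inequality of \eqref{cut}.

Suppose next that $\widetilde Q(v)\le R^2\|v\|^2$, and put
\[
(Bv)(t)=\sqrt{2R}\,\cos\bigl(\pi R(t-t_k)\bigr)\,v_k\qquad(t\in I_k).
\]
The map $B$ is an isometry, and $Bv$ vanishes at the endpoints of each $I_k$.
By \eqref{form} and \eqref{slow},
\[
Q_\rho(Bv)\le\pi^2R^2\|v\|^2+e\,\widetilde Q(v)\le(4R)^2\|Bv\|^2 .
\]
This gives the second inequality of \eqref{cut}.

We now apply the induction hypothesis to the $\sigma_t$, with $c=6^{n-1}$, and
average over the position of the grid. For measurable $f\ge0$, the mean of
$\sum_kf(s+k/R)$ over $0\le s<1/R$ is $R\int f$. The first inequality of
\eqref{cut} gives $E_\rho(R)\le\sum_kV_{\sigma_{t_k}}(3cR)$ for every $s$.
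Hence, by \eqref{vol},
\[
E_\rho(R)\le R\int V_{\sigma_t}(3cR)\,dt
\le\frac{4cR}\pi\int V_{\sigma_t}(4cR)\,dt
\le V_\rho(4\sqrt2\,cR)\le V_\rho(6cR).
\]
The second, with $cR$ in place of $R$ and thus $t_k=s+k/(cR)$, gives
\[
\sum_kV_{\sigma_{t_k}}(R)\le\sum_kE_{\sigma_{t_k}}(cR)\le E_\rho(4cR)
\]
for every $s$. Hence, by \eqref{vol} again,
\[
V_\rho(R)\le cR\int V_{\sigma_t}(R)\,dt\le E_\rho(4cR)\le E_\rho(6cR).
\qedhere
\]
\end{proof}

\subsection*{Return to the sublaplacian}
Let $\g$ be stratified again, and choose the orthonormal basis $(Y_i)$ so that
it contains $X_1,\dots,X_p$. The form $q_\rho(u)=\sum_j\|\rho(X_j)u\|^2$ is
closed on the intersection of the domains of the $\rho(X_j)$. Its selfadjoint
operator agrees with $H_\rho$ on smooth vectors, and so equals $H_\rho$. Thus
$N(\lambda)=\cN(q_\rho,\lambda^{1/2})$. Since $q_\rho\le Q_\rho$, we have
\begin{equation}\label{easy}
E_\rho(R)\le N(R^2).
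\end{equation}
In the other direction, a bound at a single energy will be enough.

\begin{proposition}\label{p4}
There is a constant $K$, independent of $\rho$, such that $N(1)\le E_\rho(K)$.
\end{proposition}

\begin{proof}
Call a product $g=\exp(t_1X_{j_1})\cdots\exp(t_mX_{j_m})$ a word of length
$\sum_i|t_i|$. For such a word, a telescoping sum gives
\begin{equation}\label{word}
\|\rho(g)u-u\|\le\Bigl(\sum_i|t_i|\Bigr)\,q_\rho(u)^{1/2}.
\end{equation}

The words of length at most $1/2$ cover a neighborhood $U$ of the identity.
Indeed, the span of the vectors $\Ad(g)X_j$, with $g$ a word, contains the
$X_j$ and is stable under the $\ad X_j$, so it is all of $\g$. Extract a basis
$Z_i=\Ad(g_i)X_{j_i}$. By the inverse function theorem, the products
\[
\prod_i\exp(t_iZ_i)=\prod_i g_i\exp(t_iX_{j_i})\,g_i^{-1},\qquad|t_i|<1,
\]
cover a neighborhood of the identity. They are words of length at most some
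$L$, and we take for $U$ the image of this neighborhood under
$\delta_{1/(2L)}$.

Fix $\varphi\in C_0^\infty(U)$ with $\varphi\ge0$ and $\int\varphi=1$, and put
$Tu=\int\varphi(g)\rho(g)u\,dg$. Differentiating
\[
\rho(\exp sY_i)Tu=\int\varphi(\exp(-sY_i)g)\,\rho(g)u\,dg
\]
at $s=0$, we get $Q_\rho(Tu)\le K_0^2\|u\|^2$ for every $u$. Here $K_0$ depends
only on the $L^1$ norms of the first derivatives of $\varphi$.

If $q_\rho(u)\le\|u\|^2$, then \eqref{word} gives $\|Tu-u\|\le\|u\|/2$. Hence
$\|u\|\le2\|Tu\|$ and $Q_\rho(Tu)\le(2K_0)^2\|Tu\|^2$. So $T$ maps any subspace
counted by $N(1)$ injectively onto one counted by $E_\rho(2K_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $a=6^{\dim\g}$. Increase $K$ so that $K\ge\kappa$ and so that
$\trv l\trv\le1$ implies $|l|\le K$. Choose $C>\max(1,a^2K^2)$ so that
$|l|\le aK$ implies $\trv l\trv^2\le C$. None of these constants depends on
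$\rho$. Proposition \ref{p4}, Theorem \ref{t3} and \eqref{easy} give
\begin{gather*}
N(1)\le E_\rho(K)\le V_\rho(aK)\le N_0(C),\\
N_0(1)\le V_\rho(K)\le E_\rho(aK)\le N(C).
\end{gather*}
Apply these inequalities to $\rho\circ\delta_t$, with $t=\lambda^{-1/2}$. We
have $H_{\rho\circ\delta_t}=\lambda^{-1}H_\rho$, and by (a) the measure
$\mu_{\rho\circ\delta_t}$ is the image of $\mu_\rho$ under
$l\mapsto l\circ\delta_t$. The two functions attached to $\rho\circ\delta_t$
are therefore $x\mapsto N(\lambda x)$ and $x\mapsto N_0(\lambda x)$. We obtain
$N(\lambda)\le N_0(C\lambda)$ and $N_0(\lambda)\le N(C\lambda)$ for all
$\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Tonelli's theorem,
\[
Z(t)=\int_0^\infty te^{-t\lambda}N(\lambda)\,d\lambda,\qquad
Z_0(t)=\int_0^\infty te^{-t\lambda}N_0(\lambda)\,d\lambda .
\]
Insert the bounds of Theorem \ref{t1} in the first integral and rescale
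$\lambda$.
\end{proof}

The stratification plays no part in Theorem \ref{t3}, which holds for every
nilpotent Lie algebra, with a constant depending only on the dimension of the
orbit. Some restriction such as $R\ge\kappa$ is necessary there. For the
Heisenberg algebra and a small central parameter $h>0$, we have
$V_\rho(2h)>0$, while $E_\rho(R)=0$ for $R^2<h$. In Theorem \ref{t1} the
dilations remove this restriction, since they reduce every $\lambda$ to
$\lambda=1$.

\end{document}
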